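\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NE}{\mathrm{NE}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\smin}{\mbox{\rm($\star$)}}
\newcommand{\Ls}{\mbox{\rm($\Lambda\star$)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmain}{Theorem}
\renewcommand{\thethmain}{\Alph{thmain}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the ergodicity of circle actions with property~\smin:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deroin, Kleptsyn and Navas proved that a minimal group of $C^2$ circle diffeomorphisms with property~\smin\ is Lebesgue ergodic, has finitely many non-expandable points, and has unbounded derivatives off the orbits of these points. We give a short, self-contained proof. A small interval is cut into pieces, and we expand a piece in which a given invariant set has at most average density. After finitely many steps this bounds the density of the set from below, uniformly over all intervals. The argument needs no sums of derivatives along words, no Schwartz-type lemma and no density points. It also applies to exceptional minimal sets.
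\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Minimality and ergodicity}

A group acting on the circle can be indecomposable in a topological or in a measurable sense. To compare the two, fix a smooth Riemannian metric on $S^1$, scaled to have total length~$1$. Derivatives, lengths $|I|$ and the Lebesgue measure $\Leb$ all refer to this metric.

\begin{definition}
A subgroup $G$ of $\Diff^2_+(S^1)$ is \emph{minimal} if each of its orbits is dense. It is \emph{ergodic} if each measurable $G$-invariant set has Lebesgue measure $0$ or~$1$.
\end{definition}

The following problem goes back to \'E.~Ghys and D.~Sullivan. To our knowledge it is still open (see \cite{Czudek,DKN2}).

\begin{conjecture}\label{conj}
A finitely generated minimal subgroup of $\Diff^2_+(S^1)$ is ergodic.
\end{conjecture}

The conjecture holds when every point is expanded by some element of the group \cite{Navas-ens,SS}. The difficulty therefore lies at the remaining points.

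\begin{definition}
The set of \emph{non-expandable} points of $G$ is
$$
\NE=\{x\in S^1 \mid g'(x)\le 1 \text{ for all } g\in G\}.
$$
\end{definition}

This set is nonempty for $\PSL_2(\mathbb Z)$ and for certain smooth minimal actions of Thompson's group~$T$. B.~Deroin, V.~Kleptsyn and A.~Navas \cite{DKN} introduced a condition that covers both examples.

\begin{definition}\label{d:star}
A point $y$ is \emph{fixed in isolation from both sides} if there are $g_+,g_-\in G$ fixing $y$, and $\varepsilon>0$, such that $g_+$ fixes no point of $(y,y+\varepsilon)$ and $g_-$ fixes no point of $(y-\varepsilon,y)$. The group $G$ has \emph{property~\smin} if it is minimal and this holds at every $y\in\NE$.
\end{definition}

Our purpose is to give a simpler proof of their main result.

\begin{thmain}[{\cite[Theorem~A]{DKN}}]\label{t:min}
Let $G\subset\Diff^2_+(S^1)$ be a finitely generated group with property~\smin. Then:
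\begin{enumerate}
\item The set $\NE$ is finite.
\item The set $\{g'(x)\mid g\in G\}$ is bounded if and only if the orbit of $x$ meets~$\NE$.
\item The group $G$ is ergodic.
\end{enumerate}
\end{thmain}

All three claims come from one statement about cutting and expanding a short interval, Proposition~\ref{p:cut}. Its proof uses one classical distortion estimate, for the iterates of a single map, which we also prove.

\subsection{Exceptional minimal sets}

An \emph{exceptional minimal set} of $G$ is an invariant Cantor set $\Lambda$ in which every orbit is dense. In this situation $G$ has \emph{property~\Ls} if every point of $\NE\cap\Lambda$ is fixed in isolation from both sides. The next result is stated in \cite{DKN}, where the adaptation of the proof is left to the reader. Our argument gives it in a few more lines.

\begin{thmain}[{\cite[Theorem~D]{DKN}}]\label{t:exc}
Let $G\subset\Diff^2_+(S^1)$ be a finitely generated group with an exceptional minimal set $\Lambda$ and property~\Ls. Then:
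\begin{enumerate}
\item The set $\NE\cap\Lambda$ is finite.
\item For $x\in\Lambda$, the set $\{g'(x)\mid g\in G\}$ is bounded if and only if the orbit of $x$ meets~$\NE$.
\item The set $\Lambda$ has Lebesgue measure zero.
\end{enumerate}
\end{thmain}

\subsection{Structure of the paper}

Section~\ref{s:background} compares our argument with earlier ones and says what is borrowed. Nothing in it is used later. Section~\ref{s:distortion} contains the distortion estimate, and Section~\ref{s:proofs} the proofs of the two theorems.

\section{Background}\label{s:background}

\subsection{The expansion strategy}

The proof in \cite{DKN} follows Sullivan's strategy. One picks a density point of an invariant set, outside the orbits of the non-expandable points, and builds longer and longer words in the generators that expand at this point. The sum of the intermediate derivatives along such a word is bounded by a constant times the final derivative, first for one passage near a non-expandable point and then for a concatenation of passages. An inductive lemma in the manner of A.~Schwartz \cite{Schwartz} converts this pointwise bound into control of the distortion of the whole word on a neighborhood. Finally, a limit of the expanded neighborhoods is an interval in which the invariant set has full measure.

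The account in \cite[\S3.5]{Navas-book} takes the same steps, and W.~He, Y.~Jiao and D.~Xu \cite{HJX} use this strategy to expand intervals to a fixed length in their work on dimension. D.~Filimonov and V.~Kleptsyn \cite{FK} obtain a Markov partition from property~\smin\ when $\NE\neq\emptyset$. Other works establish property~\smin\ for particular classes of groups and then apply Theorem~\ref{t:min}; see for instance \cite{Czudek,DKN2}.

\subsection{Cutting intervals}

An interval that is pushed forward may come to contain a non-expandable point, and it can then no longer be expanded uniformly. Words built along the orbit of a well-chosen point avoid this obstacle. We let it occur, and cut the interval. The density of a set in an interval is an average of its densities in the pieces, so we can pass to a suitable piece at no cost. Thus we can start from \emph{any} interval and reach a definite size in finitely many steps, each of which is estimated on its own. The sums of derivatives along words, the Schwartz lemma, the density point and the passage to the limit all disappear.

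From \cite{DKN} we keep the choice of the expanding elements: a fixed element near an expandable point, and powers of $g_\pm$ near a non-expandable one. Lemma~\ref{l:dist} is the classical argument of Denjoy \cite{Denjoy}, and a version of it appears in \cite[\S5.2]{DKN}. Following the pieces of a cut interval is a familiar device for piecewise expanding maps, in the tradition of \cite{LY}, and densities of invariant sets are tracked along chains of intervals in \cite{Lyubich}. Our contribution is the cutting rule of Proposition~\ref{p:cut} and its use in place of the steps just listed.

\section{Control of distortion}\label{s:distortion}

Unless stated otherwise, an \emph{interval} is a closed arc of positive length. Two intervals are \emph{non-overlapping} if their interiors are disjoint. The \emph{distortion} of $g\in\Diff^2_+(S^1)$ on an interval $I$ is
$$
\varkappa(g;I)=\log\frac{\max_I g'}{\min_I g'}.
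$$
By the chain rule, it is subadditive under composition and $\varkappa(g^{-1};g(I))=\varkappa(g;I)$. Also $\varkappa(g;I)\le C_g|I|$, where $C_g$ is the Lipschitz constant of $\log g'$.

Suppose that $h\in\Diff^2_+(S^1)$ fixes $y$ and that $y<h(x)<x$ for all $x$ in an arc $(y,b]$. The points $h^n(b)$ decrease to a fixed point of $h$, which must be~$y$. Hence the \emph{tiles}
$$
T_n=[h^{n+1}(b),h^n(b)],\qquad n\ge0,
$$
are non-overlapping and cover $(y,b]$. Put $J=T_0\cup T_1\cup T_2$, so that $h^n(J)=T_n\cup T_{n+1}\cup T_{n+2}$.

\begin{lemma}\label{l:dist}
The numbers $m_n=\max_J(h^n)'$ tend to zero. Moreover, there is $K$ such that $\varkappa(h^n;Q)\le K|Q|$ for every $n\ge0$ and every interval $Q\subset J$.
\end{lemma}

\begin{proof}
By subadditivity,
\begin{equation}\label{e:denjoy}
\varkappa(h^n;Q)\le C_h\sum_{i<n}|h^i(Q)|.
\end{equation}
Since $\sum_i|h^i(J)|\le3$, taking $Q=J$ gives $m_n\le e^{3C_h}|h^n(J)|/|J|$. Therefore $\sum_n m_n<\infty$. For general $Q\subset J$, insert $|h^i(Q)|\le m_i|Q|$ in~\eqref{e:denjoy} and take $K=C_h\sum_i m_i$.
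\end{proof}

The same definitions and lemma apply on the left of a fixed point.

\section{Proofs}\label{s:proofs}

\subsection{Actions with property~\smin}

\begin{proposition}\label{p:cut}
If $G$ has property~\smin, there are $\delta\in(0,1)$, $\lambda>1$ and $K>0$ for which the following holds. Let $I$ be an interval with $|I|<\delta$. After removing at most one point, which is non-expandable, $I$ is a finite or countable union of non-overlapping intervals, called its \emph{pieces}, and each piece $P$ admits $g\in G$ with
\begin{equation}\label{e:piece}
\min_P g'\ge\lambda,\qquad |g(P)|\ge\lambda|I|,\qquad \varkappa(g;P)\le K|g(P)|.
\end{equation}
\end{proposition}

Note that the middle inequality compares $g(P)$ with the whole of $I$, however short $P$ may be.

\begin{proof}
It suffices to find, for each $y\in S^1$, an open arc $U\ni y$ and constants $\lambda,K$ that work for all $I\subset U$. One then takes a finite subcover, with a Lebesgue number $\delta$, the smallest $\lambda$ and the largest $K$.

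If $y\notin\NE$, choose $g\in G$, $\lambda>1$ and $U$ with $g'\ge\lambda$ on $U$. Then~\eqref{e:piece} holds for the single piece $P=I$, with $K=C_g$.

Let now $y\in\NE$. One of $g_+,g_+^{-1}$ moves the points just to the right of $y$ towards~$y$, and similarly for $g_-$ on the left. This gives a map $h$ and a sequence of tiles on each side, as in Section~\ref{s:distortion}. Let $K$ be the larger of the two constants from Lemma~\ref{l:dist}. Choose $U$ so small that it is covered by $y$ and the tiles, and that on each side:
\begin{itemize}
\item[(a)] $m_n\le1/2$ whenever $T_n$ meets $U$;
\item[(b)] each of $T_0,T_1,T_2$ has length at least $2|U|$.
\end{itemize}
Given $I\subset U$, we obtain its pieces by the following rule:
\begin{quote}
\emph{Remove $y$, and cut at the common endpoint of every two adjacent tiles that both lie in $I$.}
\end{quote}
If $y\in I$, the cuts accumulate at $y$ from each side on which $I$ extends. So in all cases the pieces are closed intervals, each lying strictly on one side of $y$, and their union is $I\setminus\{y\}$.

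Let $P$ be a piece, and let $T_n$ be the tile of smallest index that meets it. By the rule, $P$ does not contain both $T_{n+1}$ and $T_{n+2}$, so $P\subset h^n(J)$. Take $g=h^{-n}$. Then $g'\ge2$ on $P$ by~(a), and Lemma~\ref{l:dist} gives
$$
\varkappa(g;P)=\varkappa(h^n;g(P))\le K|g(P)|.
$$
If $P=I$, then $|g(P)|\ge2|I|$ because $g'\ge 2$. Otherwise $P$ ends at a cut, so it contains one of the two tiles adjacent to that cut. Then $g(P)$ contains one of $T_0,T_1,T_2$, and $|g(P)|\ge2|I|$ by~(b). This proves~\eqref{e:piece} with $\lambda=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}]
\emph{Claim 1.} No piece meets $\NE$. Hence an interval shorter than $\delta$ contains at most one non-expandable point, and $\NE$ is finite.

\medskip
\emph{Claim 2.} Every point outside $\NE$ belongs to a piece of some interval, so some element has derivative at least $\lambda$ there. Suppose that $M=\sup_{g\in G}g'(x)$ is finite, and choose $g$ with $g'(x)>M/\lambda$. For every $f\in G$,
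$$
f'(g(x))=\frac{(fg)'(x)}{g'(x)}<\lambda,
$$
and so $g(x)\in\NE$. Conversely, if $g(x)\in\NE$, then $(fg)'(x)\le g'(x)$ for all $f\in G$, so the derivatives at $x$ are bounded.

\medskip
\emph{Claim 3.} Let $A$ be an invariant measurable set of positive measure, and write $\rho(I)=\Leb(A\cap I)/|I|$. Invariance and a change of variables give
\begin{equation}\label{e:rho}
\rho(g(P))\le e^{\varkappa(g;P)}\rho(P)
\end{equation}
for every interval $P$ and every $g\in G$.

By minimality and compactness, finitely many images of any given interval cover the circle. So $A$ has positive measure in every interval. Divide the circle into finitely many intervals of length at most $\delta/2$. Each interval of length at least $\delta$ contains one of them, and therefore
\begin{equation}\label{e:long}
c:=\inf\{\rho(I)\mid |I|\ge\delta\}>0.
\end{equation}

Now start from an arbitrary interval $I_0$. As long as $|I_j|<\delta$, apply Proposition~\ref{p:cut} to $I_j$. Since $\rho(I_j)$ is a weighted average of the numbers $\rho(P)$ over the pieces, some piece has $\rho(P)\le\rho(I_j)$. Let $I_{j+1}=g(P)$, with $g$ the element attached to this piece. By~\eqref{e:piece} and~\eqref{e:rho},
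$$
|I_{j+1}|\ge\lambda|I_j|,\qquad \rho(I_{j+1})\le e^{K|I_{j+1}|}\rho(I_j).
$$
The lengths grow geometrically and are at most $1$. Thus the process stops at some $I_N$ with $|I_N|\ge\delta$, and $\sum_{j\le N}|I_j|\le\lambda/(\lambda-1)$. It follows that
$$
\rho(I_0)\ge e^{-K\lambda/(\lambda-1)}\rho(I_N)\ge c\,e^{-K\lambda/(\lambda-1)}=:c_0>0.
$$

Since $I_0$ was arbitrary, summing over connected components gives $\Leb(A\cap V)\ge c_0\Leb(V)$ for every open set $V$. Apply this to open sets $V\supset S^1\setminus A$ with $\Leb(A\cap V)$ arbitrarily small, which exist by outer regularity. We get $\Leb(S^1\setminus A)=0$.
\end{proof}

\begin{remark}
Finite generation was not used, and minimality was used only for~\eqref{e:long}. The regularity entered only through the constants $C_g$, so $C^1$ diffeomorphisms with Lipschitz derivative are covered too, as was already observed in \cite{DKN}.
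\end{remark}

\subsection{Actions with property~\Ls}

\begin{proof}[Proof of Theorem~\ref{t:exc}]
The construction of $U$ in the proof of Proposition~\ref{p:cut} uses only the hypothesis at the point $y$, so it is available for each $y\in\Lambda$. Cover $\Lambda$ by finitely many such arcs. For small $\delta$, every interval shorter than $\delta$ that meets $\Lambda$ lies in one of them, and the conclusion of the proposition holds for these intervals. As $\Lambda$ is invariant, the first two claims follow exactly as above.

For the third, take $A=S^1\setminus\Lambda$. This set is invariant, open and dense, so it has positive measure in every interval and~\eqref{e:long} holds. Run the same process, but stop it also when $I_j$ is disjoint from $\Lambda$, in which case $\rho(I_j)=1\ge c$. Again $\rho(I_0)\ge c_0$ for every interval $I_0$, and hence $\Leb(\Lambda)=0$.
\end{proof}

\end{document}
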